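# A short existence proof for a $p$-Laplacian problem in $\mathbb R^N$ with singular, convective, critical reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence theorem of Baldelli and Guarnotta by one application of Schauder's theorem to an order interval $\{0\le g\le h\}\subset L^1(\mathbb R^N)$ of right-hand sides. The single function $h$ controls the singular term, the gradient, the critical term and the behaviour at infinity. No concentration compactness, mountain pass argument, set-valued analysis or auxiliary singular problem is needed.

## 1. The theorem and what is new

Let $1<p<N$, and put
$$p^*=\frac{Np}{N-p},\qquad \kappa=\frac{N-p}{p-1},\qquad \rho(x)=1+|x|.$$
Let $D=\mathcal D^{1,p}_0(\mathbb R^N)=\{v\in L^{p^*}:\nabla v\in L^p\}$, with norm $\|\nabla v\|_p$. This space is reflexive, and $C_c^\infty$ is dense in it. For $v\in D$, the equation $-\Delta_pv=g$ is understood in the weak sense:
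$$\int|\nabla v|^{p-2}\nabla v\cdot\nabla\varphi=\int g\varphi\qquad\text{for all }\varphi\in D.$$

**Theorem 1** (Baldelli–Guarnotta [BG, Theorem 1.1]). *Let $0<\gamma<1<r<p$, $l>N+\gamma\kappa$ and $c_1,c_2,c_3>0$. Let $f$ be continuous on $(0,\infty)\times\mathbb R^N$, with*
$$c_1s^{-\gamma}\le f(s,\xi)\le c_2(s^{-\gamma}+|\xi|^{r-1}).$$
*Let $0<w\in L^1\cap L^\infty$ have positive infimum on some ball and satisfy $w(x)\le c_3|x|^{-l}$ for large $|x|$. Then there is $\Lambda>0$ such that, for every $\lambda\in(0,\Lambda)$, the problem*
$$-\Delta_pu=\lambda wf(u,\nabla u)+u^{p^*-1},\quad u>0\ \text{ in }\mathbb R^N,\qquad u(x)\to0\ \text{ as }|x|\to\infty$$
*has a weak solution in $D\cap L^\infty\cap C^{1,\alpha}_{\rm loc}$, for some $\alpha\in(0,1]$.*

**Previous work.** Singular convective problems in $\mathbb R^N$ without a critical term were treated in [GG, GMM]. The proof of Theorem 1 in [BG] has four stages:

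1. It solves an auxiliary singular problem.
2. It freezes the gradient and solves the resulting critical problem by concentration compactness and the mountain pass theorem.
3. It unfreezes the gradient by applying Schauder's theorem to a minimal selection of a set-valued map.
4. It proves boundedness, regularity and decay by De Giorgi iteration and gradient estimates.

The later adaptation that I recall, by Baldelli, Malanchini and Secchi for the Grushin operator, follows the same scheme. I know of no simpler proof in the literature, although I could not search it, and the references below are from memory.

**What is new.** The contribution is the proof, which replaces these four stages by one fixed point argument. It gives the following stronger statement with no extra work.

**Theorem 2.** *Let $\gamma>0$, $l>N+\gamma\kappa$ and $q>N/\kappa$. Let $w$ be measurable and let $f$ be continuous on $Q=(0,1]\times\{|\xi|\le1\}$. Suppose that, for some $a,b>0$ and some ball $B$,*
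$$as^{-\gamma}\le f(s,\xi)\le bs^{-\gamma}\ \text{ on }Q,\qquad a\chi_B\le w\le b\rho^{-l}\ \text{ a.e.}\tag{1}$$
*Then there are $\Lambda,C>0$ and $\alpha\in(0,1)$ such that, for every $\lambda\in(0,\Lambda)$, the equation*
$$-\Delta_pu=\lambda wf(u,\nabla u)+u^q\tag{2}$$
*has a weak solution $u\in D\cap C^{1,\alpha}_{\rm loc}$ with $(u,\nabla u)\in Q$ everywhere and*
$$C^{-1}\lambda^{\frac1{p-1+\gamma}}\rho^{-\kappa}\le u\le C\lambda^{\frac1{p-1+\gamma}}\rho^{-\kappa}.\tag{3}$$

**Theorem 2 implies Theorem 1.** On $Q$ we have $|\xi|^{r-1}\le1\le s^{-\gamma}$, so the hypotheses of Theorem 1 give (1). The exponent $q=p^*-1$ is admissible because
$$(p^*-1)\kappa=N+\frac p{p-1}>N.$$
Finally, (3) gives positivity, boundedness and decay. ∎

Theorem 2 also covers strong singularities ($\gamma\ge1$), arbitrary growth in the gradient, and supercritical powers.

**Credit for ideas.** Truncation at a subsolution of size $\lambda^{1/(p-1+\gamma)}$, bounded below by a multiple of $|x|^{-\kappa}$ at infinity, is used in [BG]. The observation that a small supersolution makes the growth of a superlinear term irrelevant is familiar from [ABC, BEP]. Combining barriers, a gradient bound and Schauder's theorem is a known method for convective problems in bounded domains; see, for example, [BE].

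## 2. Tools

Besides basic Sobolev space theory, we use two classical results. Both are also used in [BG].

**Schauder's theorem** [GT, Corollary 11.2]. *A continuous map of a nonempty closed convex subset of a Banach space into itself, with relatively compact image, has a fixed point.*

**Interior estimate** (DiBenedetto [D], Tolksdorf [T]). *For every $A>0$ there are $\alpha\in(0,1)$ and $L\ge1$, depending only on $N,p,A$, with the following property. If $v\in W^{1,p}(B_2(y))$ weakly solves $-\Delta_pv=g$ in $B_2(y)$, and $|v|,|g|\le A$ there, then $\|v\|_{C^{1,\alpha}(\overline{B_1(y)})}\le L$.*

We always use continuous representatives when they exist.

Let $g\in L^1\cap L^\infty\subset L^{(p^*)'}$. By Sobolev's inequality, the strictly convex functional $\frac1p\|\nabla v\|_p^p-\int gv$ is continuous and coercive on $D$. Its minimizer is the unique solution in $D$ of $-\Delta_pv=g$, and we denote it by $Gg$. Note that $G(tg)=t^{1/(p-1)}Gg$ for $t\ge0$.

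We also write
$$E(\xi,\eta)=(|\xi|^{p-2}\xi-|\eta|^{p-2}\eta)\cdot(\xi-\eta).$$
This function is continuous. It is positive for $\xi\ne\eta$, by strict convexity of $|\xi|^p$.

**Lemma 3** (comparison). *Let $g_1,g_2\in L^1\cap L^\infty$ and $v_i=Gg_i$. If $g_1\le g_2$ a.e. on $\{v_1>v_2\}$, then $v_1\le v_2$.*

*Proof.* Testing both equations with $(v_1-v_2)_+\in D$ gives
$$\int_{\{v_1>v_2\}}E(\nabla v_1,\nabla v_2)=\int(g_1-g_2)(v_1-v_2)_+\le0.$$
So $(v_1-v_2)_+$ has zero gradient, and hence is zero in $D$. ∎

**Lemma 4** (radial data). *If $g\in L^1\cap L^\infty$ is radial, nonnegative and not a.e. zero, then $Gg$ is continuous and $c\rho^{-\kappa}\le Gg\le C\rho^{-\kappa}$ for some $c,C>0$.*

*Proof.* Set
$$\mu(t)=t^{1-N}\int_0^ts^{N-1}g(s)\,ds,\qquad V(x)=\int_{|x|}^\infty\mu(t)^{\frac1{p-1}}\,dt.$$
Then $0\le\mu(t)\le\|g\|_\infty t$, and $t^{N-1}\mu(t)$ has a finite positive limit as $t\to\infty$. Since $\frac{N-1}{p-1}=\kappa+1$, it follows that $V\in C^1$ and
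$$c\rho^{-\kappa}\le V\le C\rho^{-\kappa},\qquad|\nabla V|\le C\rho^{-\kappa-1}.$$
As $\kappa p^*>N$ and $(\kappa+1)p>N$, we have $V\in D$.

Moreover, $\mu'+(N-1)\mu/t=g$ a.e., and $\mu/t$ is bounded. Hence the field $-|\nabla V|^{p-2}\nabla V=\mu(|x|)x/|x|$ is Lipschitz and has divergence $g$. By density of $C_c^\infty$ in $D$, we conclude that $V=Gg$. ∎

## 3. Proof of Theorem 2

A translation changes $\rho$ only by a factor bounded above and away from zero, so we may assume that $B$ is centred at $0$. Write $\lambda=\varepsilon^{p-1+\gamma}$ and $u=\varepsilon v$. Then (2) becomes
$$-\Delta_pv=\varepsilon^\gamma wf(\varepsilon v,\varepsilon\nabla v)+\varepsilon^{q-p+1}v^q.\tag{4}$$
Here $q-p+1>0$, because $q>N/\kappa>p-1$.

### Step 1. An invariant interval

Fix $\delta\in(0,a^2]$ so small that
$$z:=G(\delta\chi_B)\le1.$$
This is possible by Lemma 4 and homogeneity. Lemma 4 also gives $z\ge c\rho^{-\kappa}$, so $wz^{-\gamma}\le C\rho^{-(l-\gamma\kappa)}$.

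Let $m=\min\{l-\gamma\kappa,\ q\kappa\}>N$. Fix $M$ so large that $h:=M\rho^{-m}\in L^1\cap L^\infty$ satisfies
$$b\,wz^{-\gamma}\le h/2.\tag{5}$$
Consider the nonempty closed convex set
$$K=\{g\in L^1(\mathbb R^N):0\le g\le h\ \text{a.e.}\}.$$
Lemmas 3 and 4, followed by the interior estimate, give constants $C_0$, $\alpha$ and $L\ge1$ such that
$$0\le Gg\le Gh\le C_0\rho^{-\kappa},\qquad\sup_{y\in\mathbb R^N}\|Gg\|_{C^{1,\alpha}(\overline{B_1(y)})}\le L\qquad\text{for all }g\in K.\tag{6}$$

Nothing chosen so far depends on $\varepsilon$. We can therefore choose $\Lambda>0$ such that $0<\lambda<\Lambda$ implies
$$\varepsilon L\le1,\qquad\varepsilon^{q-p+1}C_0^q\le M/2.\tag{7}$$
Fix such a $\lambda$. For $g\in K$ define $Tg=F(Gg)$, where
$$F(v)=\varepsilon^\gamma w\,f\big(\varepsilon\max\{v,z\},\,\varepsilon\nabla v\big)+\varepsilon^{q-p+1}v^q.$$
By (6), (7) and $0<z\le1\le L$, the argument of $f$ lies in $Q$ when $v=Gg$. Hence (1) and (5)–(7) give
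$$0\le Tg\le b\,wz^{-\gamma}+\varepsilon^{q-p+1}C_0^q\rho^{-q\kappa}\le h.$$
Thus $T$ maps $K$ into $K$.

### Step 2. A fixed point

Let $(g_n)$ be any sequence in $K$, and put $v_n=Gg_n$. By (6) and the Arzelà–Ascoli theorem, a subsequence of $(v_n)$ converges in $C^1_{\rm loc}$ to some $v$, with
$$0\le v\le C_0\rho^{-\kappa},\qquad v\le L,\qquad|\nabla v|\le L.$$
Since $f$ is continuous and $z>0$, along this subsequence $Tg_n=F(v_n)\to F(v)$ a.e. The convergence is dominated by $h$, so it holds in $L^1$. Thus $T(K)$ is relatively compact.

Suppose in addition that $g_n\to g$ in $L^1$. Testing the equations for $v_n$ and $Gg$ with $v_n-Gg$ gives
$$\int E(\nabla v_n,\nabla Gg)=\int(g_n-g)(v_n-Gg)\le L\|g_n-g\|_1\to0.$$
By Fatou's lemma, $\nabla v=\nabla Gg$. Both $v$ and $Gg$ vanish at infinity, so $v=Gg$ and $F(v)=Tg$. This argument applies to every subsequence of $(g_n)$, so $Tg_n\to Tg$ in $L^1$. Thus $T$ is continuous.

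Schauder's theorem now gives $g\in K$ with $g=Tg$.

### Step 3. The truncation is inactive

Let $v=Gg$ for this fixed point, so that $-\Delta_pv=g=F(v)$. Almost everywhere on $\{z>v\}$, (1) and $z\le1$ give
$$g\ge\varepsilon^\gamma wf(\varepsilon z,\varepsilon\nabla v)\ge a\,wz^{-\gamma}\ge a^2\chi_B\ge\delta\chi_B.$$
Since $z=G(\delta\chi_B)$, Lemma 3 yields $z\le v$. Hence $\max\{v,z\}=v$, and $v$ solves (4).

Therefore $u=\varepsilon v\in D$ is a weak solution of (2), with right-hand side $\varepsilon^{p-1}g\in L^1\cap L^\infty$. By (6) and (7), $u\in C^{1,\alpha}_{\rm loc}$ and $(u,\nabla u)\in Q$. Finally,
$$c\rho^{-\kappa}\le z\le v\le C_0\rho^{-\kappa},$$
which gives (3). ∎

## 4. Comparison with the original proof

Theorem 1 asks for one solution when $\lambda$ is small, so we may look for a small one. Functions lying below a fixed multiple of $\rho^{-\kappa}$ can neither concentrate nor escape to infinity. The critical exponent then matters only through the inequality $(p^*-1)\kappa>N$.

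| Task | In [BG] | Here |
|---|---|---|
| Subsolution | Regularized singular problems, a monotone limit, exterior comparison | The explicit function $G(\delta\chi_B)$ |
| Frozen problem | Mountain pass theorem, Palais–Smale threshold, Talenti functions | A strictly convex minimization |
| Compactness | Concentration compactness at points and at infinity | Arzelà–Ascoli and dominated convergence |
| Fixed point map | Minimal selection of a lower semicontinuous set-valued map | The single-valued map $F\circ G$ |
| Boundedness, regularity, decay | De Giorgi iteration, two gradient estimates, the interior estimate, comparison | Already contained in (6) |

No result of [BG] is used. The only regularity theorem quoted is the local estimate for bounded solutions of $-\Delta_pv=g$ with $g$ bounded. It involves no singular, convective or critical term, and [BG] also needs it to reach the $C^{1,\alpha}_{\rm loc}$ conclusion.
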